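\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\norm[1]{\|#1\|}
\newcommand\sss{\mathsf{s}}
\newcommand\normpi[1]{\norm{#1}_{\pi}}
\newcommand\normpis[1]{\norm{#1}_{\pi,\sss}}
\newcommand\normpisp[1]{\norm{#1}_{\pi,\sss,+}}
\newcommand\csp{c_{\sss,+}}
\newcommand\cssp{c_{\sss;\,\sss,+}}
\newcommand\nn{^{\otimes n}}
\newcommand\snn{^{\vee n}}
\newcommand\tensors{\otimes\dotsm\otimes}
\newcommand\vees{\vee\dotsm\vee}
\newcommand\xx{\mathbf{x}}
\newcommand\XX{\mathbf{X}}
\newcommand\cP{\mathcal P}
\newcommand\bbR{\mathbb R}
\newcommand\dd{\,\mathrm{d}}

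\title[Positive polarization and exchangeable distributions]
{Positive polarization by inclusion--exclusion,
and signed mixtures for exchangeable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson proved that the law of $n$ exchangeable random variables is a signed
mixture of i.i.d.\ laws, with a mixing measure whose total variation is at
most a polarization constant $\kappa(n)$; that this constant is optimal; and
that $n^n/n!\le\kappa(n)\le 2^{n-1}n^n/n!$. We give a short elementary proof
by inclusion--exclusion. It produces an explicit mixing measure and the exact
value $\kappa(n)=\frac1{n!}\sum_{k}\binom nk k^n$. We also give a direct
proof of his theorem that a second constant, $\gamma(n)$, equals $2^{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $E$ be an ordered normed space that is spanned by its positive cone.
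Every symmetric tensor in $E\nn$ is then a linear combination of powers
$x\nn$ with $x\ge0$. Janson \cite{J} introduced a norm that records the least
cost of such a combination, together with constants $\kappa(n)$ and
$\gamma(n)$ that compare it with the usual projective norms.

The motivation comes from probability. The law of an exchangeable vector
$(X_1,\dots,X_n)$ is a mixture of i.i.d.\ laws, provided that the mixing
measure may take both signs \cite{DM,Jaynes,KS,JKY}. The main theorem of
\cite{J}, Theorem~7.1 there, says that $\kappa(n)$ is the optimal general
bound for the total variation of this measure. It also places $\kappa(n)$
between $n^n/n!$ and $2^{n-1}n^n/n!$, and identifies the optimal bound on each
finite state space. We give a simpler proof of the whole theorem, which is
Theorem~\ref{Tex} below.

The upper estimate in \cite{J} has two stages. First, polarization with signs
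expresses $x_1\vees x_n$ through powers of the vectors $\sum_i\pm x_i$. These
vectors need not be positive, so each power is then decomposed again, at the
cost of a factor $\gamma(n)$. Most of the work lies in showing that
$\gamma(n)=2^{n-1}$ \cite[Theorem 6.1]{J}. This is done by a reduction to
$\ell_1^2$, a moment problem, the Hahn--Banach theorem and two extremal
theorems for Chebyshev polynomials.

We polarize with the subset sums $\sum_{i\in A}x_i$ instead. They stay in the
positive cone, so the second stage disappears. The mixing measure becomes a
fixed linear combination of the laws of $n$ empirical measures. Moreover, an
argument in two variables shows that the resulting bound is sharp, so that
\begin{equation}\label{value}
 \kappa(n)=\frac1{n!}\sum_{k=1}^n\binom nk k^n .
\end{equation}
Both estimates of \cite{J} can be read off from this formula, which also
answers Problems 7.2 and 7.3 there.

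The tools are old. The subset form of polarization is due to Mazur and Orlicz
\cite{MO}. The polynomial that proves sharpness was studied for another
purpose by Xu \cite{Xu}, and we bound it by a principle that goes back to
Chebyshev; see Remark~\ref{Rcredit}. As far as we know, the resulting proof
and the value \eqref{value} are new.

Section~\ref{Snorms} gives the definitions. The main theorem is proved in
Sections \ref{Skappa} and \ref{SSmix}. Although that proof no longer needs
$\gamma(n)$, its value is a principal result of \cite{J} in its own right, and
Section~\ref{Sgamma} derives it from one interpolation formula. The same
formula settles the binary case in Section~\ref{SSbinary}. No result of
\cite{J} is assumed.

\subsection{Some notation}
Scalars are real, $n\ge1$ is an integer, and $[n]:=\{1,\dots,n\}$. For
$1\le m\le\infty$, the space $\ell_1^m$ has the coordinatewise order and unit
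vectors $e_i$; here $\ell_1^\infty=\ell_1$. Given vectors $x_1,\dots,x_n$ and
a non-empty set $A\subseteq[n]$, we write
\begin{equation}
 x_A:=\frac1{|A|}\sum_{i\in A}x_i .
\end{equation}
In particular, $e_A$ is the uniform probability vector on $A$.

\section{Positive tensor norms}\label{Snorms}

We use the definitions of \cite{J}. Throughout, $E$ is a normed space, ordered
by a closed convex cone that spans it. Put
\begin{equation}
 \norm x_+:=\inf\{\norm y+\norm z: x=y-z,\ y,z\ge0\}.
\end{equation}
We assume that $c_+(E):=\sup_{\norm x\le1}\norm x_+$ is finite, and write
$E_+$ for $E$ with the norm $\norm\cdot_+$. On $\ell_1^m$ the two norms agree.

Let $E\snn$ be the space of symmetric tensors in the algebraic tensor power
$E\nn$, and let $x_1\vees x_n$ be the average of
$x_{\sigma(1)}\tensors x_{\sigma(n)}$ over all permutations $\sigma$ of $[n]$.
For $\xx\in E\snn$ define, using finite sums,
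\begin{align}
 \normpi\xx&:=\inf\Bigl\{\sum_k|a_k|\prod_{i=1}^n\norm{x_{ik}}:
   \xx=\sum_k a_k\,x_{1k}\tensors x_{nk}\Bigr\},\label{pi}\\
 \normpis\xx&:=\inf\Bigl\{\sum_k|a_k|\,\norm{x_k}^n:
   \xx=\sum_k a_k\,x_k\nn\Bigr\},\label{pis}\\
 \normpisp\xx&:=\inf\Bigl\{\sum_k|a_k|\,\norm{x_k}^n:
   \xx=\sum_k a_k\,x_k\nn,\ x_k\ge0\Bigr\}.\label{pisp}
\end{align}
When necessary, the space is shown as a further subscript. These quantities
are homogeneous and subadditive, and
$\normpi\xx\le\normpis\xx\le\normpisp\xx$. That all three are finite will
follow from Theorem~\ref{Tkappa}.

The constants $\csp(n,E)$ and $\cssp(n,E)$ are the least ones for which
\begin{equation}
 \normpisp\xx\le\csp(n,E)\normpi\xx,\qquad
 \normpisp\xx\le\cssp(n,E)\normpis\xx
\end{equation}
hold on $E\snn$. Further, $\gamma(n)$ is the least constant for which
$\normpisp\xx\le\gamma(n)\norm\xx_{\pi,\sss;\,E_+}$ holds for all $E$ and all
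$\xx\in E\snn$, and
\begin{equation}
 \kappa(n):=\norm{e_1\vees e_n}_{\pi,\sss,+;\,\ell_1^n}.
\end{equation}

Lower bounds will come from test polynomials. Let $p$ be a homogeneous
polynomial of degree $n$ in finitely many coordinates of $\ell_1^m$. There is
a linear functional $\bar p$ on $(\ell_1^m)\nn$ with $\bar p(x\nn)=p(x)$: for
a monomial, take a tensor product of coordinate functionals. Applying $\bar p$
to a decomposition in \eqref{pisp}, we see that
\begin{equation}\label{test}
 |p(x)|\le\norm x^n\ \text{ for all }x\ge0
 \quad\Longrightarrow\quad |\bar p(\xx)|\le\normpisp\xx .
\end{equation}

\section{The value of $\kappa(n)$}\label{Skappa}

We need a decomposition into positive powers, and a test polynomial that
matches its signs.

\begin{lemma}[Mazur and Orlicz]\label{Lpol}
For $x_1,\dots,x_n$ in any vector space,
\begin{equation}\label{pol}
 x_1\vees x_n=\frac1{n!}\sum_{\emptyset\ne A\subseteq[n]}
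 (-1)^{n-|A|}\,|A|^n\,x_A\nn .
\end{equation}
\end{lemma}

\begin{proof}
Multiply out $|A|^nx_A\nn=(\sum_{i\in A}x_i)\nn$. In the sum over $A$, the
term $x_{i_1}\tensors x_{i_n}$ gets the coefficient
$\sum_{A\supseteq\{i_1,\dots,i_n\}}(-1)^{n-|A|}$. This is $1$ if
$\{i_1,\dots,i_n\}=[n]$, and $0$ otherwise.
\end{proof}

\begin{lemma}\label{Lp}
There is a homogeneous polynomial $p$ of degree $n$ on $\ell_1^n$ such that
$p(e_A)=(-1)^{n-|A|}$ for every non-empty $A\subseteq[n]$, and
$|p(\xi)|\le\norm\xi^n$ for every $\xi\ge0$.
\end{lemma}

\begin{proof}
Let $s_j$ be the $j$th elementary symmetric polynomial in $\xi_1,\dots,\xi_n$,
and put $p:=\sum_{j=1}^n c_js_js_1^{n-j}$. On the simplex
$\Delta:=\{\xi\ge0:s_1(\xi)=1\}$ we have $p=\sum_jc_js_j$. Thus, if $|A|=k$,
\[
 p(e_A)=\sum_{j=1}^k c_j\binom kj k^{-j},
\]
and we can choose $c_1,\dots,c_n$ in turn to get the required values.

By homogeneity, it remains to show that $|p|\le1$ on $\Delta$. Among the
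points that maximize $|p|$ on $\Delta$, take a point $\xi$ with the fewest
non-zero coordinates. Suppose that two of these coordinates differ, say
$\xi_1\ne\xi_2$. Vary these two, keeping their sum $r$ and all other
coordinates fixed. Each $s_j$, and hence $p$, is then an affine function of
the product $\xi_1\xi_2$. This product ranges over $[0,r^2/4]$, and its
original value is interior to that interval. An affine function whose modulus
has an interior maximum is constant. Hence we may replace $(\xi_1,\xi_2)$ by
$(r,0)$ without changing $p$, contrary to the choice of $\xi$. Therefore
$\xi=e_A$ for some $A$, and $|p(\xi)|=1$.
\end{proof}

The absolute values of the coefficients in \eqref{pol} add up to
\begin{equation}\label{K}
 K_n:=\frac1{n!}\sum_{k=1}^n\binom nk k^n .
\end{equation}
The next theorem is \cite[Theorem 5.1]{J} with the constant evaluated.

\begin{theorem}\label{Tkappa}
For every $E$ we have $\csp(n,E)\le K_n\,c_+(E)^n$. If $n\le m\le\infty$, then
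\begin{equation}
 \csp(n,\ell_1^m)=\norm{e_1\vees e_n}_{\pi,\sss,+;\,\ell_1^m}=K_n .
\end{equation}
In particular, $\kappa(n)=K_n$.
\end{theorem}

\begin{proof}
If $x_1,\dots,x_n$ are positive unit vectors, then $x_A\ge0$ and
$\norm{x_A}\le1$. So \eqref{pol} and homogeneity give
$\normpisp{x_1\vees x_n}\le K_n\prod_i\norm{x_i}$ whenever all $x_i\ge0$. For
general $x_i$, write $x_i=y_i-z_i$ with $y_i,z_i\ge0$, expand, and take the
infimum over the choices of $y_i,z_i$. This gives
\[
 \normpisp{x_1\vees x_n}\le K_n\prod_i\norm{x_i}_+
 \le K_n\,c_+(E)^n\prod_i\norm{x_i}.
\]
A decomposition of a symmetric tensor as in \eqref{pi} remains valid when
$\otimes$ is replaced by $\vee$, so the first assertion follows.

Now let $E=\ell_1^m$ with $m\ge n$, and take $p$ from Lemma~\ref{Lp} as a
polynomial in the first $n$ coordinates. By \eqref{pol},
$\bar p(e_1\vees e_n)=K_n$. Since $\normpi{e_1\vees e_n}\le1$, we obtain from
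\eqref{test}
\[
 K_n\le\normpisp{e_1\vees e_n}\le\csp(n,\ell_1^m)\le K_n. \qedhere
\]
\end{proof}

\begin{remark}
The values $\kappa(1),\dots,\kappa(5)$ are $1$, $3$, $9$, $85/3$, $275/3$.
The sum in \eqref{K} is within a factor $n$ of its largest term, so Stirling's
formula gives
\[
 \lim_{n\to\infty}\kappa(n)^{1/n}
 =e\max_{0<t<1}\Bigl(\frac t{1-t}\Bigr)^{1-t}
 =e\max_{r>0}r^{1/(1+r)}=\rho ,
\]
where $\rho=3.591\dots$ is the maximizing $r$, the solution of
$\log\rho=1+1/\rho$. The bounds in \cite{J} place the upper limit in $[e,2e]$.
\end{remark}

\begin{remark}\label{Rcredit}
For $n\ge3$, the polynomial $p$ agrees on $\Delta$ with one constructed by Xu
\cite[Section 4]{Xu} in a study of best approximation to $\xi_1\dotsm\xi_n$.
The points $e_A$ with alternating signs also appear there. Xu checked the
bound $1$ for $n=3,4,5$, in part numerically, and conjectured it for all $n$.
His statements concern the solid simplex $\{\xi\ge0:s_1(\xi)\le1\}$, whereas we
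treat only the face $\Delta$. The principle behind our bound, on the extrema of
a symmetric multiaffine function of variables with a prescribed sum, goes back
to Chebyshev and was developed by Hoeffding and Keilson, among others; see
\cite{AM,Hoeffding,KKR}.
\end{remark}

\section{The value of $\gamma(n)$}\label{Sgamma}

This section is independent of the previous one. The following statement
combines Theorems 5.3 and 6.1 of \cite{J}.

\begin{theorem}\label{Tgamma}
We have $\gamma(n)=2^{n-1}$. Moreover, $\cssp(n,E)\le2^{n-1}c_+(E)^n$ for every
$E$, and $\cssp(n,\ell_1^m)=2^{n-1}$ for $2\le m\le\infty$.
\end{theorem}

\begin{proof}
Let $q(s,t):=\sum_{k=0}^n\binom{2n}{2k}s^{n-k}(-t)^k$. By de Moivre's formula,
\begin{equation}\label{cos}
 q(\cos^2\theta,\sin^2\theta)=\cos 2n\theta .
\end{equation}
Thus the points $t_j:=\sin^2\frac{j\pi}{2n}$ satisfy $0=t_0<\dots<t_n=1$ and
$q(1-t_j,t_j)=(-1)^j$. Every homogeneous polynomial $f$ of degree $n$ in two
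variables, with coefficients in any vector space, satisfies
\begin{equation}\label{lag}
 f(a,-b)=\sum_{j=0}^n w_j\,f(1-t_j,t_j),\qquad
 w_j:=\prod_{i\ne j}\frac{t_ia+(1-t_i)b}{t_i-t_j}.
\end{equation}
Indeed, on the line $(a,-b)=(1-t,t)$ this is Lagrange's interpolation formula,
and both sides are homogeneous polynomials of degree $n$ in $(a,b)$.

Let $a,b\ge0$. The numerators in $w_j$ are non-negative and exactly $j$ of the
denominators are negative, so $|w_j|=(-1)^jw_j$. Hence \eqref{lag} with $f=q$
gives
\begin{equation}\label{sumw}
 \sum_{j=0}^n|w_j|=q(a,-b)
 =\frac{(\sqrt a+\sqrt b)^{2n}+(\sqrt a-\sqrt b)^{2n}}2
 \le2^{n-1}(a+b)^n,
\end{equation}
where we used $\alpha^n+\beta^n\le(\alpha+\beta)^n$ for $\alpha,\beta\ge0$.

Given $x=y-z$ with $y,z\ge0$, write $y=au$ and $z=bv$, where $a=\norm y$,
$b=\norm z$, and $u,v\ge0$ have norm at most $1$. With $f(s,t)=(su+tv)\nn$,
formula \eqref{lag} reads
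\begin{equation}\label{dec}
 x\nn=\sum_{j=0}^n w_j\bigl((1-t_j)u+t_jv\bigr)\nn .
\end{equation}
The vectors on the right are positive and have norm at most $1$. Using
\eqref{sumw} and taking the infimum over $y$ and $z$, we get
\[
 \normpisp{x\nn}\le2^{n-1}\norm x_+^n\le2^{n-1}c_+(E)^n\norm x^n .
\]
By subadditivity, this proves all the upper bounds.

Conversely, let $E=\ell_1^m$ with $m\ge2$, and regard $q$ as a polynomial in
the first two coordinates. By \eqref{cos}, it satisfies the hypothesis of
\eqref{test}. Thus $x=e_1-e_2$ has $\normpisp{x\nn}\ge q(1,-1)=2^{2n-1}$, while
$\normpis{x\nn}\le2^n$. Since $E_+=E$, we conclude that
$\gamma(n)\ge\cssp(n,\ell_1^m)\ge2^{n-1}$.
\end{proof}

\begin{remark}
The polynomial $q$ is a homogeneous form of the Chebyshev polynomial, which is
also the extremal polynomial in \cite{J}. Interpolation at its extrema is a
classical device; see \cite[Chapter 2]{Rivlin}. Janson obtains the
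decomposition \eqref{dec} in $\ell_1^2$ after proving the theorem, and notes
its relation to Lagrange interpolation \cite[Example 6.4, Remark 6.5]{J}. The
simplification here is to start from it, in homogeneous form. Then no duality
or extremal theorem is needed, and $a=b$ is not a separate case.
\end{remark}

\section{Exchangeable random vectors}\label{Sexch}

\subsection{Notation for measures}
Let $S$ be a measurable space. We give the set $\cP(S)$ of probability measures
on $S$ the smallest $\sigma$-field for which $\nu\mapsto\nu(B)$ is measurable
for each measurable $B\subseteq S$. The product measure $\nu^n(B)$ then depends
measurably on $\nu$ for each measurable $B\subseteq S^n$; this is clear for
rectangles and extends by the $\pi$--$\lambda$ theorem. The norm of a signed
measure is its total variation, and $\delta_x$ is the point mass at $x$. In a
finite $S$, all subsets are taken to be measurable.

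\subsection{Signed mixtures}\label{SSmix}
A random vector $\XX=(X_1,\dots,X_n)$ in $S^n$ is \emph{exchangeable} if
permuting its coordinates does not change its law $\mu_\XX$. We seek a finite
signed measure $\lambda$ on $\cP(S)$ with
\begin{equation}\label{mix}
 \mu_\XX=\int_{\cP(S)}\nu^n\dd\lambda(\nu).
\end{equation}
The following is \cite[Theorem 7.1]{J}, with the formula \eqref{lambda} added.

\begin{theorem}\label{Tex}
Let $S$ be any measurable space and $\XX$ an exchangeable random vector in
$S^n$.
\begin{enumerate}
\item
There is a representation \eqref{mix} with
$\norm\lambda\le\kappa(n)=\csp(n,\ell_1)$. One may take
\begin{equation}\label{lambda}
 \lambda=\frac1{n!}\sum_{k=1}^n(-1)^{n-k}\binom nk k^n\,\lambda_k,
\end{equation}
where $\lambda_k$ is the law of the empirical measure
$\frac1k\sum_{i=1}^k\delta_{X_i}$. No constant smaller than $\kappa(n)$ works
for all $S$ and $\XX$, and
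\begin{equation}\label{bounds}
 \frac{n^n}{n!}\le\kappa(n)\le2^{n-1}\frac{n^n}{n!}.
\end{equation}
\item
If $|S|=m<\infty$, there is a representation \eqref{mix} with
$\norm\lambda\le\csp(n,\ell_1^m)$, and no smaller constant works for all $\XX$
in this $S^n$. For $m\ge n$ the constant is $\kappa(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $\nu_A:=|A|^{-1}\sum_{i\in A}\delta_{X_i}$. This is a random element
of $\cP(S)$, and by exchangeability its law is $\lambda_{|A|}$. Apply
\eqref{pol} with $x_i=\delta_{X_i}$, pass from tensor products to product
measures, and evaluate at a measurable set $B\subseteq S^n$:
\[
 \frac1{n!}\sum_\sigma
 \mathbf 1\bigl\{(X_{\sigma(1)},\dots,X_{\sigma(n)})\in B\bigr\}
 =\frac1{n!}\sum_{\emptyset\ne A\subseteq[n]}(-1)^{n-|A|}|A|^n\,\nu_A^n(B).
\]
Taking expectations gives \eqref{mix} with $\lambda$ as in \eqref{lambda}. By
Theorem~\ref{Tkappa}, $\norm\lambda\le K_n=\kappa(n)=\csp(n,\ell_1)$.

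The lower bound in \eqref{bounds} is the term $k=n$ of \eqref{K}. The upper
bound follows from $k^n\le kn^{n-1}$ and $\sum_k k\binom nk=n2^{n-1}$.
Optimality follows from the case $m=n$ of (ii).

(ii): This part unwinds the definitions, as in \cite{J}. Identify the signed
measures on $S$ with $E=\ell_1^m$, and those on $S^n$ with $E\nn$. Then
$\normpi\cdot$ is the total variation. Indeed, expansion in point masses gives
one inequality, and the other holds because total variation is multiplicative
on products.

We claim that the least $\norm\lambda$ in \eqref{mix} exists and equals
$\normpisp{\mu_\XX}$. Since $\normpisp{\nu^n}\le1$, the triangle inequality for
integrals in the finite-dimensional space $E\snn$ gives
$\normpisp{\mu_\XX}\le\norm\lambda$. Conversely, let $D$ be the convex hull of
$\{\pm\nu^n:\nu\in\cP(S)\}$. It is compact, being the convex hull of a compact
set in finite dimension. Normalizing the vectors in \eqref{pisp} shows that
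$\mu_\XX/c\in D$ for every $c>\normpisp{\mu_\XX}$, and hence also for
$c=\normpisp{\mu_\XX}\ge1$. This gives a finitely supported $\lambda$ with
$\norm\lambda\le\normpisp{\mu_\XX}$, and proves the claim.

The best constant for $S$ is therefore $M:=\sup_\XX\normpisp{\mu_\XX}$. Since
$\normpi{\mu_\XX}=1$, we have $M\le\csp(n,E)$. On the other hand, the positive
and negative parts of any $\xx\in E\snn$ are multiples of exchangeable laws,
with masses adding up to $\normpi\xx$. Thus $\normpisp\xx\le M\normpi\xx$, and
so $M=\csp(n,E)$. For $m\ge n$ this is $\kappa(n)$, by Theorem~\ref{Tkappa}.
\end{proof}

\begin{example}
For $n=2$ and $n=3$, formula \eqref{lambda} gives
\[
 \lambda=2\lambda_2-\lambda_1
 \qquad\text{and}\qquad
 \lambda=\tfrac92\lambda_3-4\lambda_2+\tfrac12\lambda_1 .
\]
The first of these appears in Janson, Konstantopoulos and Yuan \cite{JKY}.
Their general construction inverts a matrix indexed by the probability vectors
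with denominator $n$. Finite differences of the kind in \eqref{pol} occur in
their proof that this matrix is invertible.
\end{example}

\subsection{Binary variables}\label{SSbinary}
Let $S=\{1,2\}$, and let $\mu_k$ be the uniform law on the sequences in $S^n$
that have exactly $k$ entries equal to $2$. Janson proved the lower bounds in
the next statement and conjectured equality \cite[Section 7.3]{J}.

\begin{corollary}
For $0\le k\le n$,
\[
 \normpisp{\mu_k}=\binom{2n}{2k}\Big/\binom nk .
\]
The largest of these values is attained at $k=\lfloor n/2\rfloor$ and equals
$\csp(n,\ell_1^2)$.
\end{corollary}

\begin{proof}
Let $w_{jk}$ be the coefficient of $a^{n-k}b^k$ in $w_j$. The product in
\eqref{lag} shows that $(-1)^jw_{jk}\ge0$. Compare coefficients in \eqref{lag},
first for $f(s,t)=(se_1+te_2)\nn$ and then for $f=q$:
\[
 (-1)^k\binom nk\mu_k=\sum_jw_{jk}\,(1-t_j,t_j)\nn,
 \qquad \binom{2n}{2k}=\sum_j|w_{jk}| .
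\]
This gives the upper bound for $\normpisp{\mu_k}$. Applying $\bar q$ to the
first identity and using \eqref{test} gives the lower bound. Every exchangeable
law on $S^n$ is a convex combination of the $\mu_k$, so the constant $M$ in the
preceding proof is $\max_k\normpisp{\mu_k}$. Finally, passing from $k$ to $k+1$
multiplies the norm by $(2n-2k-1)/(2k+1)$, which locates the maximum.
\end{proof}

\begin{remark}
In dual form, the corollary bounds the Bernstein coefficients of a polynomial
by its maximum modulus on $[0,1]$. That form is known in approximation theory;
see Lyche \cite{Lyche}. The same ratio of binomial coefficients occurs as a
polarization bound in \cite[Section 3.3]{PR}. We do not determine
$\csp(n,\ell_1^m)$ for $3\le m<n$.
\end{remark}

\end{document}
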